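# Sharp remainder bounds for the large genus expansion of intersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the remainder in the large genus expansion of $\psi$-class, $\Theta$-class and $r$-spin intersection numbers, uniformly in the number of marked points and in the order of truncation. In the absence of primary and dilaton insertions, optimal truncation leaves a relative error $O(g^C4^{-g})$ for any number of marked points, and the constant $4$ is sharp. We also obtain the first exponentially small contribution to $r$-spin intersection numbers. The proof applies to all simple singularities.

## 1. Introduction

### Motivations and methods

We study the integrals
$$\langle\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}\rangle^{r\text{-spin}}=\int_{\overline{\mathcal M}_{g,n}}W^r_{g,n}(a)\prod_i\psi_i^{d_i},\qquad \langle\tau_{d_1}\cdots\tau_{d_n}\rangle^{\Theta}=\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}\prod_i\psi_i^{d_i}.$$
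Here $W^r_{g,n}$ is Witten's class, $1\le a_i\le r-1$, and $\Theta_{g,n}$ is Norbury's class. The case $r=2$ gives the $\psi$-class intersection numbers.

The leading large genus behaviour of the $\psi$-class numbers was conjectured in [DGZZ21] and proved by Aggarwal [Agg21] for $n=o(\sqrt g)$. Eynard, Garcia-Failde, Giacchetto, Gregori and Lewański [EGGGL] expanded all three families to any fixed order $K$, for fixed $n$. The leading term was later shown to be uniform in $n$, with error $O(1/g)$, for the $\Theta$-class [GNYZ] and for $\psi$-classes with all $d_i\ge1$ [GYZ]. The latter paper also allows $\tau_0$ insertions, with absolute error $O(g^{-1/2})$. For Weil–Petersson volumes, Wang et al. [W+] obtained remainder bounds uniform in $n$ and $K$, which give accuracy $e^{-ag}$ for some $a>0$.

An expansion to fixed order cannot detect exponentially small terms. In particular, the exponentially subleading terms in the $r$-spin formula of [EGGGL] are smaller than the error in that formula. This leads to the question treated here:

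> *How accurate is the large genus expansion when both $n$ and $K$ may grow with $g$?*

Our answer has two steps.

1. We write each intersection number as a convergent integral over finite configurations of points in the plane. This uses the Stokes data of the quantum curve and $\bar\partial$-dressing [ZM85].
2. We show that the expansion comes from configurations in which one point lies far beyond the others. A single Cauchy estimate then controls every truncation.

The second step is modelled on Bender's treatment of factorially divergent series [Ben75] and on exponentially improved asymptotics for linear ODEs [OO94]. Describing large-order behaviour by one distant point is a familiar heuristic for matrix models [MSW08].

### Results

Put $X=2g-2+n$ and $j_i=rd_i+a_i$. Write $j!_{(r)}=j(j-r)(j-2r)\cdots$, keeping the positive factors. For $r$-spin numbers set $s=r+1$ and
$$[\mathbf j]=(-1)^n(-r)^{g-1-|d|}\Big(\frac r{r+1}\Big)^X\prod_i j_i!_{(r)}\;\langle\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}\rangle^{r\text{-spin}}.\tag{1.1}$$
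For the $\Theta$-class set $r=2$, $a_i=1$, $s=1$ and $[\mathbf j]=\prod_i j_i!!\,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta$. In both cases $|\mathbf j|=sX$.

Call an insertion *low* if $j_i\le s$ and *high* otherwise. The low insertions are the primary fields and the dilaton. Let $P$ be their number.

Let $\zeta=e^{2\pi i/r}$. For $\alpha=1,\dots,r-1$ put
$$\alpha_j=\zeta^{-\alpha j}-1,\qquad m_\alpha=|\alpha_1|,\qquad m=\min_\alpha m_\alpha,\qquad q_j=\max_\alpha|\alpha_j|/m_\alpha .$$
Let $c_\alpha=1/(2\pi m_\alpha)$ for $r$-spin numbers and $c_1=1/(2\pi)$ for the $\Theta$-class. With $F(t)=\sum_{n\ge1}\frac1{n!}\sum_{\mathbf j}[\mathbf j]\,t_{j_1}\cdots t_{j_n}$, define
$$\psi_\alpha(z;t)=\exp\Big(F\big(t_j-\tfrac{\alpha_{-j}}{jz^j}\big)-F(t)\Big),\qquad \partial_{j_1}\cdots\partial_{j_n}\big(e^{\sum_j\alpha_jz^jt_j}\psi_\alpha\big)\Big|_{t=0}=\sum_{k\ge0}\gamma_{\alpha,k}\,z^{s(X-k)}.\tag{1.2}$$
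The terms of the expansion, and its natural scale, are
$$T_{\alpha,k}=c_\alpha\frac{\Gamma(X-k)}{\alpha_1^{X-k}}\gamma_{\alpha,k},\qquad \Omega=\frac{\Gamma(X)}{m^{2g-2}}\prod_iq_{j_i}.$$
For large $g$ we have $|\sum_\alpha T_{\alpha,0}|\asymp\Omega$ uniformly in $n$ and $\mathbf j$ (see §3.4).

By the Leibniz rule, $\gamma_{\alpha,k}$ is a sum over $I\subset\{1,\dots,n\}$ of $\prod_{i\notin I}\alpha_{j_i}$ times a coefficient depending only on $\alpha$, $k$ and $\mathbf j_I$. For $k\ge1$ this coefficient vanishes unless $|\mathbf j_I|<sk$. Hence $\gamma_{\alpha,k}$ is bounded for fixed $n$ and $k$.

If $\gcd(\alpha,r)=1$, it also follows that $\gamma_{\alpha,k}/\gamma_{\alpha,0}$ is a polynomial, independent of $n$, in the multiplicities of the $j<sk$. For $r\ge3$, a description of this kind was left open in [EGGGL, §5]. For $\psi$-classes with $p_0$ insertions of $\tau_0$ one finds
$$\frac{T_{1,1}}{T_{1,0}}=\frac{2/3}{X-1}\Big(-\frac{17}{12}+\frac{5p_0}4-\frac{p_0^2}4\Big),$$
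in agreement with [EGGGL, table 1].

**Theorem A.** *For $0\le K<X$ and $0<u\le1$ let*
$$\mathcal E_\alpha(K,u)=\frac{(X-K)!\,K!}{m_\alpha^{X-K}(mu)^K}\prod_{i=1}^nq_{j_i}\big(m_\alpha+mu^{j_i/s}\big).$$
*There is a constant $C$, depending only on $r$, such that for all $g$, $n\ge1$, $\mathbf j$, $0\le K_\alpha<X$ and $0<u_\alpha\le1$,*
$$\Big|[\mathbf j]-\sum_\alpha\sum_{k<K_\alpha}T_{\alpha,k}\Big|\le C^{P+1}P!\,X^C\sum_\alpha\mathcal E_\alpha(K_\alpha,u_\alpha).$$
*Moreover, $|T_{\alpha,K}|\le C^{P+1}P!\,X^C\mathcal E_\alpha(K,u)$.*

**Theorem B.**

1. *(Optimal truncation.) Let $g\ge1$ and $K_\alpha=\lfloor Xm/(m+m_\alpha)\rfloor$. For all $n$ and $\mathbf j$,*
$$\Big|[\mathbf j]-\sum_\alpha\sum_{k<K_\alpha}T_{\alpha,k}\Big|\le C^{P+1}P!\;g^C\,4^{-g}\,\Omega .$$
*In particular, the error is at most $4^{-g+o(g)}\Omega$ when $P=o(g/\log g)$.*

2. *(Sharpness.) For one-point $\psi$-class numbers, $|T_{1,K}|\ge cX^{-2}\mathcal E_1(K,1)$ for all $K<X$, with an absolute $c>0$. So of any two consecutive truncations, one has error at least $c'g^{-2}4^{-g}\Omega$.*

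3. *(Fixed order, arbitrary $n$.) For each $M\ge1$ there is $\varepsilon>0$ such that, uniformly for $(P+1)^2\le\varepsilon g$,*
$$[\mathbf j]=\sum_\alpha\sum_{k<(s+1)M}T_{\alpha,k}+O\Big(\Omega\,\frac{(P+1)^{2M}}{g^M}\Big).$$
*For $M=1$ the terms with $k=0$ suffice.*

4. *(The second exponential.) For fixed $r\ge4$, $n$ and $K$, uniformly in $\mathbf j$,*
$$[\mathbf j]-\sum_{\alpha\in\{1,r-1\}}\sum_{k<\lfloor X/2\rfloor}T_{\alpha,k}=\sum_{\alpha\in\{2,r-2\}}\sum_{k<K}T_{\alpha,k}+O\Big(\frac{\Gamma(X)}{m_2^X\,g^K}\Big).$$

For fixed $n$, part 3 recovers the expansions of [EGGGL]. Its range cannot be enlarged, since a Gaussian factor appears when $P\asymp\sqrt g$ [GYZ, corollary 1]. Part 4 proves an effect observed numerically in [EGGGL] for $r=4$, $n=1$.

The string and dilaton equations express every $\psi$- or $\Theta$-class number of genus $g\ge2$ as a positive combination of numbers of the same genus with $P=0$. Part 1 therefore determines *all* of them with relative error $O(g^C4^{-g})$. This reduction is not available for $r\ge3$, and we do not know whether the factor $C^PP!$ can be removed.

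**Theorem C.** *Theorem A and parts 1 and 3 of Theorem B hold for the Fan–Jarvis–Ruan–Witten (FJRW) invariants of every type $ADE$. Here $\alpha$ runs over the Coxeter orbits of roots, and $\alpha_j$ and $c_\alpha$ are defined in §2.1. All the $c_\alpha$ are non-zero.*

In types $D$ and $E$, the scale $\Omega$ may exceed the leading term for some insertions.

## 2. The Cauchy transform method

### 2.1. Higher Airy functions

Let $\mathfrak g$ be a simply-laced simple Lie algebra with Coxeter number $h$ and invariant form $(x,x')=\operatorname{tr}(\operatorname{ad}x\operatorname{ad}x')/2h$. We take either $s=h+1$ or $(\mathfrak g,s)=(\mathfrak{sl}_2,1)$. Positive constants $C,c$ depend only on these data and may change from line to line. We write $\lambda=z^h$, $y=z^s$, $\zeta=e^{2\pi i/h}$ and $\delta=1/s$.

Let $e_i$ be simple root vectors and $e_0$ a lowest root vector. Let $\rho$ be the Weyl vector, so that $[\rho,e_i]=e_i$. Put $H_1=e_0+\sum e_i$, and $\sigma=e^{2\pi i\rho/h}$ in the simply connected group. By [Kos59], the centraliser $\mathfrak h$ of $H_1$ is a Cartan subalgebra on which $\sigma$ acts as a Coxeter element. Roots will always refer to $\mathfrak h$. Each $\sigma$-orbit of roots has $h$ elements.

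Choose a basis $H_a$ of $\mathfrak h$, indexed by the exponents with multiplicity, such that $\sigma H_a\sigma^{-1}=\zeta^aH_a$. Define $H^a$ by $(H_a,H^b)=h\delta_a^b$. For $j=hd+a$ with $d\ge0$, set
$$\Lambda_j=z^jz^{-\operatorname{ad}\rho}H_a,\qquad\Lambda_{-j}=z^{-j}z^{-\operatorname{ad}\rho}H^a,\qquad\alpha_j=\alpha(H_a),\qquad\alpha_{-j}=\alpha(H^a).$$
Then $\Lambda_j$ is a polynomial in $\lambda$ of degree $d+1$. For $\mathfrak{sl}_r$ we take $H_1$ to be the cyclic shift and $H_a=H_1^a$. This gives the $\alpha_j$ of the introduction, with one root from each orbit.

The quantum curve is
$$y\,\partial_y\Phi=(\rho/s-yH_1)\Phi .\tag{2.1}$$
For $s=h+1$, the function $\Psi=z^{-\rho}\Phi$ solves the Airy system $\partial_\lambda\Psi=-\frac sh\Lambda_1\Psi$. For $s=1$ one gets the Bessel system.

Since $(\rho,\mathfrak h)=0$, equation (2.1) has a unique formal solution $\hat A(y)e^{-yH_1}$ with $\hat A=1+O(1/y)$. We recall its Stokes data [Boa02, §2]. The singular rays are the rays $\arg y=\theta_\alpha$ on which $\alpha_1y>0$. Between two consecutive rays there is a unique solution $Ae^{-yH_1}$ with $A\sim\hat A$ on the sector widened by $\pi/2$ on each side. Crossing a ray anticlockwise gives
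$$A_+=A_-\exp\Big(\sum_{\alpha\text{ on the ray}}e^{-\alpha_1y}S_\alpha\Big),\qquad S_\alpha\in\mathfrak g_\alpha .$$
Roots on the same ray are orthogonal [GH], so these $S_\alpha$ commute. Uniqueness gives the symmetry $A(\zeta y)=\sigma A(y)\sigma^{-1}$. We define
$$c_\alpha=\frac{i}{2\pi}(\rho,S_\alpha).$$
Both $c_\alpha$ and $T_{\alpha,k}$ depend only on the orbit of $\alpha$. The constants $c_\alpha$ are evaluated in Appendix A.

### 2.2. Correlators

By the symmetry, $G=z^{-\rho}\hat Az^\rho$ is a series in $1/\lambda$. For $s=h+1$ it starts with $1$. For $s=1$ we arrange this by a constant left factor.

Extend $\mathfrak g((1/\lambda))$ by the cocycle $\operatorname{Res}(\partial_\lambda x,x')$, where $\operatorname{Res}$ is the coefficient of $\lambda^{-1}$. The basic module has a vacuum $|0\rangle$ killed by $\mathfrak g[\lambda]$. It is the Fock space of the relations $[\Lambda_j,\Lambda_{-j}]=j$ [Kac90, ch. 14]. Put
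$$\xi=\sum_{j>0}t_j\Lambda_j,\qquad\tau(t)=\langle0|e^\xi G^{-1}|0\rangle .$$
Our geometric input is the following known result. It combines [Kon92, FSZ10, FJR13, FFJMR16, CGG] with the description of these tau functions in [CW19], [BDY21, §1.4] and [DYZ21]. It is the operator form of the determinantal formulae.

**Theorem 2.1.** *For $(\mathfrak{sl}_r,r+1)$ and $(\mathfrak{sl}_2,1)$ we have $\log\tau=F$. In types $D$ and $E$ the same holds with (1.1) applied to the FJRW invariants of type $\mathfrak g$, with $r=h$ and a suitable normalisation of the basis and pairing. In particular, $[\mathbf j]=0$ unless $|\mathbf j|=s(2g-2+n)$ for an integer $g\ge0$.*

As a formal series in $t$, factor $e^\xi G^{-1}=G_t^{-1}G_t^+$, where $G_t=1+O(1/\lambda)$ and $G_t^+$ has coefficients polynomial in $\lambda$. Let $Y_t=G_t^{-1}\partial_\lambda G_t$.

**Lemma 2.2.** *We have $\partial_jF=\operatorname{Res}(Y_t,\Lambda_j)$. For $E\in\mathfrak g_\alpha$,*
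$$\frac{(\rho,E)}h-\lambda\,(z^{-\operatorname{ad}\rho}E,Y_t)=\frac{(\rho,E)}h\,\psi_\alpha(z;t).\tag{2.2}$$

*Proof.* The factorisation gives $e^\xi G^{-1}|0\rangle=\tau\,G_t^{-1}|0\rangle$. So for $x$ in the loop algebra, $\langle0|xe^\xi G^{-1}|0\rangle/\tau$ is the central term of $G_txG_t^{-1}$, which is $\operatorname{Res}(Y_t,x)$. Taking $x=\Lambda_j$ proves the first claim.

Write $E=\sum_kE^{(k)}$ with $[\rho,E^{(k)}]=kE^{(k)}$, and consider the field
$$\mathcal V_E(z)=\frac{(\rho,E)}h-\sum_{k,l}z^{-k-hl}\,E^{(k)}\otimes\lambda^l ,$$
in which $\lambda$ is the loop variable. Its normalised matrix element is the left side of (2.2). From
$$h\lambda\,\partial_\lambda\Lambda_j=j\Lambda_j-[\rho,\Lambda_j]\tag{2.3}$$
one gets $[\Lambda_{\pm j},\mathcal V_E]=\alpha_{\pm j}z^{\pm j}\mathcal V_E$, central terms included. By [Kac90, lemma 14.5],
$$\mathcal V_E=\frac{(\rho,E)}h\exp\Big(\sum_{j>0}\frac{\alpha_jz^j}j\Lambda_{-j}\Big)\exp\Big(-\sum_{j>0}\frac{\alpha_{-j}}{jz^j}\Lambda_j\Big).\tag{2.4}$$
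This gives the right side of (2.2). ∎

### 2.3. A convergent formula

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ below $-\pi/4h$ and to $1$ above $\pi/4h$. Near a singular ray put $\chi_\alpha=\chi\big((1+|y|)(\arg y-\theta_\alpha)\big)$, and replace $A_\pm$ by $A_-\exp(\sum\chi_\alpha e^{-\alpha_1y}S_\alpha)$. This glues the sectorial functions into a smooth function $A^\natural\sim\hat A$. For large $R$ set
$$\tilde A=\exp\big(\chi(|y|/R-\tfrac32)\log A^\natural\big),\qquad\tilde G=\operatorname{Ad}(z^{-\rho}\tilde Az^\rho),\qquad W=\tilde G^{-1}\partial_{\bar\lambda}\tilde G .$$
For $s=1$ we include in $\tilde G$ the same left factor as in $G$. Then $\tilde G$ is a smooth single-valued function of $\lambda$ with asymptotic expansion $\operatorname{Ad}G$.

Fix a basis of $\mathfrak g$ made of root vectors and elements of $\mathfrak h$. A *point* is a pair $x=(z,E)$ with $z\in\mathbb C^\times$ and $E$ in this basis. Its *radius* is $v=|z|^s$. If $E\in\mathfrak g_\alpha$, it has weight $\alpha$ and mass $m_\alpha$. If $E\in\mathfrak h$, it has weight $0$ and mass $m$. Put $\mathsf E(x)=\operatorname{ad}(z^{-\operatorname{ad}\rho}E)$, and define a complex measure $\nu$ on points by
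$$\sum_E\mathsf E(z,E)\,d\nu(z,E)=\frac1{\pi h}W(\lambda)\,d^2\lambda .$$

The measure $\nu$ vanishes for $v<R$. For $R\le v\le2R$ its density is $O(1/(R|\lambda|))$ uniformly in $R$, because $\log A^\natural=O(1/R)$ and its $\bar\partial$-derivative is exponentially small. For $v>2R$ it agrees with the measure $\nu^\natural$ defined on points of non-zero weight, for all $z$, by
$$E\,d\nu^\natural=\frac1{\pi h}e^{-\alpha_1y}S_\alpha\,\partial_{\bar\lambda}\chi_\alpha\,d^2\lambda .$$
For an integer $k\ge1$, integration over the points of weight $\alpha$ gives
$$\int(\rho,E)\,y^k\,\frac{d\nu^\natural}\lambda=c_\alpha\frac{\Gamma(k)}{\alpha_1^k},\qquad\int v^k\,\frac{|d\nu^\natural|}{|\lambda|}\le C\,\frac{\Gamma(k)}{m_\alpha^k}.\tag{2.5}$$
Indeed, the first integral equals $\frac{(\rho,S_\alpha)}{2\pi i}\int d\chi_\alpha\wedge y^{k-1}e^{-\alpha_1y}dy$ over the $y$-plane. By Stokes' theorem, the last integral is minus the integral along the ray. The bound holds because $\operatorname{Re}(\alpha_1y)\ge m_\alpha v-C$ on the support.

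Let $\|B\|$ be the operator norm of $R^{\delta\operatorname{ad}\rho}BR^{-\delta\operatorname{ad}\rho}$. For $v\ge R$ we have $\|\mathsf E(x)\|\le C(v/R)^{h/s}\le C|\lambda|$, uniformly in $R$. Define
$$\varphi(x)=e^2\quad(v\le2R),\qquad\varphi(x)=e^{m_\alpha v}v^{-7}\quad(v>2R).$$
For a *chain* $\mathbf x=(x_1,\dots,x_N)$ of $N\ge0$ points in the support of $\nu$, put
$$\varphi(\mathbf x)=\prod_i\varphi(x_i),\qquad w(\mathbf x)=\frac{\prod_i\|\mathsf E_i\|}{\prod_{i<N}|\lambda_{i+1}-\lambda_i|},\qquad d\mu=w\,|d\nu|^{\otimes N},\qquad\omega_j=\sum_i\alpha_j^{(i)}z_i^j .$$
Here $\mathsf E_i=\mathsf E(x_i)$, and $\alpha^{(i)}$ and $m^{(i)}$ denote the weight and mass of $x_i$. Integrals against $\mu$ include the sum over $N$.

**Lemma 2.3.** *For large $R$,*
$$\sup_{\lambda'}\int\frac{\varphi(x)\,\|\mathsf E(x)\|}{|\lambda'-\lambda|}\,|d\nu(x)|\le\frac12,\qquad\int\varphi\,d\mu<\infty .$$

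*Proof.* On the annulus $R\le v\le2R$, the measure $\varphi\|\mathsf E\||d\nu|$ has density $O(1/(R|\lambda|))$, so it contributes $O(1/R)$. Outside, its density is $O(v^{-6})=O(|\lambda|^{-3})$, so it contributes $o(1)$ as $R\to\infty$. This measure also has finite mass. The second claim follows by integrating the points of a chain one at a time. ∎

We fix such an $R$, large enough that also $(1-2^{-\delta})mv\ge1+7\log v$ for $v\ge2R$.

**Proposition 2.4.** *We have the absolutely convergent formula $[\mathbf j]=\sum_{N\ge1}\int f^\circ\,d\nu^{\otimes N}$, where*
$$f^\circ=-\frac1{2h}\,\frac{\operatorname{tr}\Big(\mathsf E_1\cdots\mathsf E_N\operatorname{ad}\frac{\Lambda_{j_1}(\lambda_1)-\Lambda_{j_1}(\lambda_N)}{\lambda_1-\lambda_N}\Big)}{(\lambda_2-\lambda_1)\cdots(\lambda_N-\lambda_{N-1})}\prod_{l=2}^n\omega_{j_l}.$$
*For $N=1$ the divided difference is a derivative. For $N\ge2$, the sum of $f^\circ$ over the cyclic rotations of the chain is*
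$$f=-\frac1{2h}\,\frac{\operatorname{tr}(\mathsf E_1\cdots\mathsf E_N)}{\prod_{i\in\mathbb Z/N}(\lambda_{i+1}-\lambda_i)}\prod_{l=1}^n\omega_{j_l}.\tag{2.6}$$
*For a single point of non-zero weight, $f=f^\circ=\frac{(\rho,E)}{h\lambda}\prod_l\omega_{j_l}$.*

*Proof.* Put $d\nu_t=e^{\sum\alpha_jz^jt_j}d\nu$, which corresponds to $W_t=e^{\operatorname{ad}\xi}We^{-\operatorname{ad}\xi}$. Consider
$$\tilde G_t(\lambda)=1+\sum_{N\ge1}\int\frac{\mathsf E_1\cdots\mathsf E_N}{(\lambda_2-\lambda_1)\cdots(\lambda_N-\lambda_{N-1})(\lambda-\lambda_N)}\,d\nu_t^{\otimes N}.$$
A $t$-derivative inserts a factor $\omega_j$, and any fixed product of such factors is $O(\varphi(\mathbf x))$. By Lemma 2.3, each $t$-coefficient of the series converges and is bounded in $\lambda$.

The function $\tilde G_t-1$ is the Cauchy transform of the rapidly decreasing function $\tilde G_tW_t$. So $\partial_{\bar\lambda}\tilde G_t=\tilde G_tW_t$, and the asymptotic expansion of $\tilde G_t$ is obtained by expanding $1/(\lambda-\lambda_N)$.

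The $t$-coefficients of $\tilde G_te^{\operatorname{ad}\xi}\tilde G^{-1}$ are entire and of polynomial growth, hence polynomials. The value at $t=0$ is $1$. By uniqueness of the factorisation, $\tilde G_t\sim\operatorname{Ad}G_t$. It follows that, as a series in $1/\lambda$,
$$\operatorname{ad}Y_t=\sum_{N\ge1}\int\frac{\mathsf E_1\cdots\mathsf E_N}{(\lambda_1-\lambda)(\lambda_2-\lambda_1)\cdots(\lambda-\lambda_N)}\,d\nu_t^{\otimes N}.\tag{2.7}$$
To check this, multiply on the left by the series for $\tilde G_t$. The product is its $\lambda$-derivative, by the telescoping identity
$$\frac1{\lambda_1-\lambda}+\sum_{i<N}\frac{\lambda_{i+1}-\lambda_i}{(\lambda-\lambda_i)(\lambda_{i+1}-\lambda)}=\frac1{\lambda_N-\lambda}.$$

Insert (2.7) in $\partial_{j_1}F=\operatorname{Res}(Y_t,\Lambda_{j_1})$ and take the remaining derivatives. This gives the formula for $[\mathbf j]$. Equation (2.6) follows from $[\operatorname{ad}\Lambda_j(\lambda_i),\mathsf E_i]=\alpha^{(i)}_jz_i^j\mathsf E_i$. The case $N=1$ follows from (2.3). ∎

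## 3. Large genus asymptotics with remainder

We now prove Theorem A, for all $(\mathfrak g,s)$ at once. Regard $K_\alpha$ and $u_\alpha$ as functions on roots that are constant on orbits. We may assume $u_\alpha\le1-1/(2X)$, since this increases $\mathcal E_\alpha$ by at most a factor $2$. Put
$$\Pi_\alpha(u)=\prod_{j_l>s}q_{j_l}\big(m_\alpha+mu^{j_l/s}\big).$$
The corresponding factors for the low insertions are bounded below, so they can be restored at a cost $C^P$.

### 3.1. The size of a chain

**Lemma 3.1.** *There is $V_0\ge2R$ with the following property. If $V\ge V_0$, all the radii of $\mathbf x$ are at most $V$, and $Z=\sum_im^{(i)}v_i(v_i/V)^\delta$, then*
$$\varphi(\mathbf x)\ge e^{N+Z}\,V^{-32Z/(mV)}.$$

*Proof.* Let $Z_i$ be the $i$-th term of $Z$. If $v_i\le2R$, then $Z_i\le1$ for large $V_0$, so $e^{1+Z_i}\le\varphi(x_i)$. If $2R<v_i\le V/2$, the same inequality holds by the choice of $R$. Each remaining point satisfies $e^{1+Z_i}\le V^8\varphi(x_i)$ and $Z_i\ge mV/4$, so there are at most $4Z/(mV)$ of them. ∎

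We enlarge $V_0$ so that $39\log V\le mV/2$ for $V\ge V_0$. The *size* of a chain is
$$L=\Big(V_0^{1+\delta}+\sum_i\frac{m^{(i)}}mv_i^{1+\delta}\Big)^{1/(1+\delta)}.$$
Every radius is at most $L$. A high insertion has $j/s\ge1+\delta$, and therefore
$$\sum_i|\alpha_j^{(i)}|\,v_i^{j/s}\le q_j\,m\,L^{j/s}.\tag{3.1}$$
For $V=L$ we have $mL-mV_0\le Z\le mL$, so Lemma 3.1 gives
$$\varphi(\mathbf x)\ge c\,e^{N+mL}L^{-32}.\tag{3.2}$$
Using $a^k\le k!\,e^a$ twice, together with Lemma 2.3, we deduce
$$\int(N+1)^PL^K\,d\mu\le C\,P!\,(K+32)!\,m^{-K}.\tag{3.3}$$

Call a point of a chain *dominant* if its weight is a root $\alpha$ and its radius satisfies $u_\alpha v>L$, where $L$ is the size of the other points. A dominant point has strictly the largest radius, so it is unique. It also lies in the region where $\nu=\nu^\natural$.

### 3.2. Chains with a dominant point

Rotate the dominant point $x=(z,E)$ to the first position. These chains then contribute the integral of $\mathbf 1_{uv>L}\,f(x,\mathbf x)$ against $d\nu^\natural(x)\,d\nu^{\otimes N}(\mathbf x)$, summed over $N\ge0$. We fix the weight $\alpha$ of $x$, and write $u=u_\alpha$ and $K=K_\alpha$.

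For fixed $\mathbf x$, the function $z^{-sX}\lambda f$ is holomorphic for $|z|>\max|z_i|$ and bounded at infinity. Write it as $\sum_{\ell\ge0}f_\ell z^{-\ell}$. On the circle $|z|^s=L/u$ we have $|\lambda-\lambda_i|\ge c|\lambda|/X$. By (2.6) and (3.1), the function is bounded on this circle by
$$\mathsf M=C^{P+1}X^2(N+1)^P\,\Pi_\alpha(u)\,w(\mathbf x).$$
Cauchy's inequality gives $|f_\ell|\le\mathsf M(L/u)^{\ell/s}$. We claim that, for every $z\ne0$,
$$\Big|\mathbf 1_{uv>L}\,\lambda f-\sum_{\ell<sK}f_\ell z^{sX-\ell}\Big|\le(1+sK)\,\mathsf M\,(L/u)^K\,v^{X-K}.\tag{3.4}$$
For $uv\le L$ this follows by bounding each term of the sum. For $uv>L$ it is the maximum principle applied to $z^{sK}\sum_{\ell\ge sK}f_\ell z^{-\ell}$ outside the circle.

By (2.5) and (3.3), the integral of the right side of (3.4) against $|d\nu^\natural/\lambda|\,|d\nu|^{\otimes N}$, summed over $N$, is at most $C^{P+1}P!\,X^C\mathcal E_\alpha(K,u)$.

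It remains to integrate the finite sum in (3.4). Comparing (2.6) with (2.7), and then using (2.2) and (1.2), we get an identity of formal series:
$$\sum_{\ell\ge0}z^{sX-\ell}\sum_{N\ge0}\int f_\ell\,d\nu^{\otimes N}=\frac{(\rho,E)}h\sum_{k\ge0}\gamma_{\alpha,k}\,y^{X-k}.$$
By (2.5), the finite sum contributes $\frac1h\sum_{k<K}T_{\alpha,k}$. The $h$ roots in the orbit of $\alpha$ together give $\sum_{k<K}T_{\alpha,k}$.

The same estimates, applied to the single coefficient $f_{sK}$, prove the bound on $T_{\alpha,K}$ in Theorem A.

### 3.3. Chains with no dominant point

By Lemma 2.3, it is enough to bound $\mathcal Q=|f^\circ|/(w\varphi)$ pointwise on these chains. Let $x$ be a point of largest radius $v$, with weight $\alpha$. If the weight is $0$, let $\alpha$ denote a root of mass $m$ instead. Let $N$ and $L$ be the number and the size of the other points, and put $V=\max(v,V_0)$.

We have $\varphi(x)\ge c\,e^{m_\alpha V}V^{-7}$. The divided difference in $f^\circ$ is $O(XV^{j_1/s})$. A low insertion satisfies $|\omega_j|\le C(N+1)V^{j/s}$, and $(N+1)^P\le P!\,e^{N+1}$. We will show that
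$$\mathcal Q\le C^{P+1}P!\,X^C\,X!\;J(u_\alpha),\qquad\text{where }J(b)=\frac{\Pi_\alpha(b)}{(m_\alpha+mb)^X}.\tag{3.5}$$
The function $J$ is non-increasing on $[0,1]$. Indeed, for $a\ge1$ the derivative of $(m_\alpha+mb^a)/(m_\alpha+mb)^a$ has the sign of $b^{a-1}-1$.

*Case $L<V$.* Here $V=v$. Since $x$ is not dominant, $b=L/v$ lies in $[u_\alpha,1)$. By (3.1) and (3.2),
$$\mathcal Q\le C^{P+1}P!\,X\,\Pi_\alpha(b)\,v^{X+39}e^{-(m_\alpha+mb)v}\le C^{P+1}P!\,X^C\,X!\,J(b).$$
This implies (3.5).

*Case $L\ge V$.* Apply Lemma 3.1 to the other points. We have $Z=m(L^{1+\delta}-V_0^{1+\delta})V^{-\delta}\ge mV-mV_0$. So $b=\max(1,Z/(mV))$ satisfies $mbV-mV_0\le Z\le mbV$.

Each high insertion satisfies $|\omega_j|\le q_j(m_\alpha+mb)V^{j/s}$. With $n'=n-P$, we obtain
$$\mathcal Q\le C^{P+1}P!\,X\,(m_\alpha+mb)^{n'}\,V^{X+39b}e^{-(m_\alpha+mb)V}\prod_{j_l>s}q_{j_l}.$$
Note that $X-n'\ge X/(s+1)$. Choose a constant $b_0$ such that $m_\alpha+mb_0\ge2^{s+1}(m_\alpha+m)$, and maximise over $V$.

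- If $b\le b_0$, the factors involving $b$ and $V$ are at most $CX^CX!\,(m_\alpha+mb)^{n'-X}$.
- If $b>b_0$, use $V^{39b}\le e^{mbV/2}$. These factors are then at most $2^XX!\,(m_\alpha+mb_0)^{n'-X}$.

Both bounds are at most $CX^CX!\,(m_\alpha+m)^{n'-X}$. This gives (3.5), since $J(1)\le J(u_\alpha)$.

Finally, the binomial theorem gives
$$\frac{X!}{(m_\alpha+mu)^X}\le\frac{(X-K)!\,K!}{m_\alpha^{X-K}(mu)^K}.$$
So (3.5) is bounded by the right side of Theorem A, and the theorem is proved. ∎

### 3.4. Subleading contributions

We first justify the claim $|\sum_\alpha T_{\alpha,0}|\asymp\Omega$ for $\mathfrak{sl}_r$. The numbers $\sin(\pi\alpha a/r)/\sin(\pi a/r)$ are the eigenvalues of an $SU(2)$ fusion matrix. Its entries are non-negative, and its Perron–Frobenius eigenvalue is the one with $a=1$. Hence the maximum defining $q_j$ is attained at $\alpha=1$, and $|T_{1,0}|=c_1\Omega$. Since $X-n$ is even, $T_{r-1,0}=T_{1,0}$. The other terms are $O(\Omega\,(m/m_\alpha)^{2g-2})$.

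We now prove parts 1, 3 and 4 of Theorem B. Part 2 is proved in Appendix B.

*Proof of part 1.* Take $u_\alpha=1$. The integer $K_\alpha$ is within one of the index of the largest term in the binomial expansion of $(m_\alpha+m)^X$. Therefore
$$\mathcal E_\alpha(K_\alpha,1)\le CX\cdot X!\,(m_\alpha+m)^{n-X}\prod_iq_{j_i}\le CX^2\,4^{-g}\,\Omega .$$
Since $X\le(s+1)(2g-2+P)$, the powers of $X$ are absorbed by $C^{P+1}g^C$. ∎

*Proof of part 3.* Put $Q=P+1$. For small $\varepsilon$, $X$ is large and $Q\le\sqrt X$. Apply Theorem A with $K=BQ$ and $u=(K/X)^{s/(s+1)}$, where $B$ is a large integer. A high insertion has $u^{j/s}\le K/X$, so
$$\mathcal E_\alpha(K,u)\le2^PX\,\Omega\,\big(C(K/X)^{1/(s+1)}\big)^K .$$
As $P!\le X^{Q/2}$, the remainder is at most $\Omega X^{CQ-BQ/(3s+3)}$. This is at most $\Omega X^{-M}$ for a suitable $B=B(M)\ge(s+1)M$. It remains to bound the terms with $k<K$.

Let $D_k(I)$ be the coefficient of $z^{|\mathbf j_I|-sk}$ in $\prod_{i\in I}\partial_{j_i}\log\psi_\alpha$ at $t=0$. It is a combination of numbers $[\mathbf j_I,\mathbf j']$ with $\mathbf j'$ non-empty and $|\mathbf j_I|+|\mathbf j'|=sk$. The absolute values of the coefficients sum to at most $C^k$.

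Suppose that $D_k(I)\ne0$ and that $I$ has $k-e$ high elements. Then $e>k/(s+1)$. Since the genus is non-negative, each non-zero $[\mathbf j_I,\mathbf j']$ has at most $k+2$ insertions. So it has at most $e+2$ low insertions, and $I$ has at most $e+1$ low elements. Theorem A with all $K_\alpha=0$ now gives $|D_k(I)|\le C^kk!\,(e+2)!$.

Expand $\psi_\alpha=\exp\log\psi_\alpha$ in (1.2), take absolute values, and drop the condition that the sets $I$ be disjoint. For $k<K$ this gives
$$|T_{\alpha,k}|\le C\,\Omega\,[x^k]\exp\Big(\sum_{1\le l<K}\beta_lx^l\Big),\qquad\beta_k=(C/X)^k\sum_I|D_k(I)| .$$
Counting the sets $I$, we find
$$\beta_k\le\sum_{k/(s+1)<e\le k}\frac{C^kk!\,(e+2)!}{X^k}\cdot\frac{X^{k-e}}{(k-e)!}\cdot\frac{(Q+e)^{e+1}}{(e+1)!}\le\sum_{e>k/(s+1)}\Big(\frac{C_BQ^2}X\Big)^e .$$
The last step uses $k!/(k-e)!\le k(BQ)^{e-1}$, $Q+e\le(B+1)Q$ and $k<(s+1)e$.

Put $\eta=(C_BQ^2/X)^{1/(s+1)}$, and take $\varepsilon$ so small that $\eta\le1/4$. Then $\beta_k\le2\eta^k$. Evaluating the exponential at $x=1/(2\eta)$ gives $|T_{\alpha,k}|\le C\Omega(2\eta)^k$. Summing over $k\ge(s+1)M$ proves the expansion.

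Since $e\ge1$, every $\beta_k$ is $O(Q^2/X)$. This gives the assertion for $M=1$. ∎

*Proof of part 4.* For fixed $n$, the error in part 1 is $O(X^C\Gamma(X)(2m)^{-X})$. This is negligible, because $m_2=2m\cos(\pi/r)<2m$.

The sequence $\mathcal E_\alpha(k,1)$ is non-increasing for $k\le K_\alpha$. So for fixed $k_0$, the terms with $k_0\le k<K_\alpha$ sum to $O(X^{C-k_0}\Gamma(X)m_\alpha^{-X})$. Each term with $k<k_0$ is $O(X^{-k}\Gamma(X)m_\alpha^{-X})$, since $\gamma_{\alpha,k}$ is bounded. To conclude, take $k_0>C+K$ and use $m_\alpha>m_2$ for $3\le\alpha\le r-3$. ∎

The proofs of parts 1 and 3 hold in all types. Together with Lemma A.2, they establish Theorem C.

## Appendices

### A. The Stokes constants

For the $\Theta$-class there is one orbit. Comparing Theorem B(3) with the leading term in [EGGGL] gives $c_1=1/(2\pi)$.

**Lemma A.1.** *For $(\mathfrak{sl}_r,r+1)$ we have $c_\alpha=1/(4\pi\sin(\pi\alpha/r))$.*

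*Proof.* The classical $r$-Airy integral between two adjacent valleys gives a solution of (2.1) whose first component satisfies $U(y)\sim e^{-y}$ for $|\arg y|<\pi+\pi/r$. The $r+1$ contours of this kind sum to zero, which gives
$$U(e^{-2\pi i}y)=U(y)+\sum_{\alpha=1}^{r-1}e^{-i\pi\alpha/r}\,U(e^{-2\pi i\alpha/r}y).$$

Let $b_k=(\zeta^{kl})_{0\le l<r}$ be the eigenvectors of $H_1$. The sectorial solution attached to $b_0$ has first component $U(y)$ near $\arg y=0$, and $U(e^{-2\pi i}y)$ near $\arg y=2\pi$. In between it jumps on the rays $\arg y=\pi/2+\pi\alpha/r$. Each jump is a multiple of the solution attached to $b_{-\alpha}$, whose first component there is $U(e^{-2\pi i\alpha/r}y)$.

By linear independence, $S_\alpha b_0=e^{-i\pi\alpha/r}b_{-\alpha}$. The $b_0$-component of $\rho\,b_{-\alpha}$ is $1/(1-\zeta^{-\alpha})$. Hence $(\rho,S_\alpha)=1/(2i\sin(\pi\alpha/r))$. ∎

**Lemma A.2.** *In types $D$ and $E$,*
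$$c_\alpha c_{-\alpha}=\frac1{4\pi^2}\prod_{k=1}^{h-1}|1-\zeta^k|^{(\sigma^k\alpha,\alpha)}.$$

*Proof.* We use the geometry of the Coxeter plane, as in [GH]. The singular rays $\ell_k$ are spaced by $\pi/h$. The roots on $\ell_1,\dots,\ell_h$ form a positive system, whose simple roots lie on $\ell_1$ and $\ell_h$. Moreover, $\sigma$ acts as $w_1w_0$, where $w_k$ is the product of the reflections in the roots on $\ell_k$. So $\sigma=n_1n_0$ uniquely, with $n_k$ representing $w_k$ in the product of the $SL_2$ subgroups of these roots.

Let $\Phi_k=\Phi_{k-1}\mathsf S_k$ be the sectorial solutions, where $\mathsf S_k$ is the Stokes factor of $\ell_k$. Iterating the symmetry gives $\Phi_{k+2s}(e^{2\pi is/h}y)=\sigma\Phi_k(y)\sigma^{-1}$. Every solution also satisfies $\Phi(e^{2\pi is/h}y)=\sigma\Phi(y)$, because $z^{-\rho}\Phi$ is entire in $\lambda$. Thus $\mathsf S_0\mathsf S_1\cdots\mathsf S_{2h+1}=\sigma^{-1}$. Since $\mathsf S_{2h+1}=\mathsf S_1$, we get
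$$\mathsf S_1n_1\,n_0\mathsf S_0\in N_-N_+ ,$$
where $N_\pm$ are the unipotent subgroups of the positive system.

Number the rays so that $\alpha$ lies on $\ell_1$. In its $SL_2$, write $S_\alpha=\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$ and $S_{-\alpha}=\left(\begin{smallmatrix}0&0\\x'&0\end{smallmatrix}\right)$, and let $n_1$ have component $\left(\begin{smallmatrix}0&-1/b\\b&0\end{smallmatrix}\right)$. In the fundamental representation attached to $\alpha$, the highest matrix coefficient equals $1$ on $N_-N_+$, and $n_0\mathsf S_0$ fixes the highest vector. So $xb=1$. Shifting all indices by $h$ gives $-x'/b=1$. Hence $(S_\alpha,S_{-\alpha})=-1$.

As in [FGM10], compute the double pole of $\langle0|\mathcal V_{S_\alpha}(z)\mathcal V_{S_{-\alpha}}(z')|0\rangle$ at $z=z'$ in two ways, from the cocycle and from (2.4). The result is
$$(\rho,S_\alpha)(\rho,S_{-\alpha})=(S_\alpha,S_{-\alpha})\prod_{k=1}^{h-1}(1-\zeta^k)^{(\sigma^k\alpha,\alpha)}.$$
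Pairing $k$ with $h-k$ finishes the proof. ∎

### B. Sharpness

We prove Theorem B(2). Take $(\mathfrak{sl}_2,3)$ and the root with $\alpha_1=2$. Write $\psi_\alpha(z;0)=\sum_k\kappa_ky^{-k}$. For $n=1$ and $k<X$ we have $\gamma_{\alpha,k}=2\kappa_k$.

Let $\Psi=Gz^{-\rho}e^{-yH_1}$ and $0\ne E\in\mathfrak g_\alpha$. By (2.2), the series $\lambda^{-1}e^{-2y}\psi_\alpha(z;0)$ is proportional to $(E,\Psi^{-1}\partial_\lambda\Psi)$, and hence to $(\Psi E\Psi^{-1},\Lambda_1)$. The $\lambda$-derivative of the latter is $(\Psi E\Psi^{-1},e_0)$. This is proportional to the square of the Airy series $\lambda^{-1/4}e^{-y}\sum_k(-1)^ka_ky^{-k}$, in which $a_0=1$ and all $a_k>0$. Comparing coefficients gives
$$\kappa_k+\tfrac12\big(k-\tfrac13\big)\kappa_{k-1}=(-1)^k\sum_{l=0}^ka_la_{k-l}.$$
By induction, $(-1)^k\kappa_k\ge2^{-k}\,\Gamma(k+\frac23)/\Gamma(\frac23)$. Therefore
$$|T_{1,K}|\ge c\,2^{-X}\,\Gamma(X-K)\,\Gamma\big(K+\tfrac23\big)\ge c\,X^{-2}\mathcal E_1(K,1).$$
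Since $\binom XK\le2^X$, we have $\mathcal E_1(K,1)\ge4^{-g}\Omega$. Finally, $T_{1,K}$ is the difference of two consecutive remainders, so one of them has absolute value at least $|T_{1,K}|/2$. ∎

## References

- [Agg21] A. Aggarwal, *Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials*, Invent. Math. 226 (2021).
- [BDY21] M. Bertola, B. Dubrovin, D. Yang, *Simple Lie algebras, Drinfeld–Sokolov hierarchies, and multi-point correlation functions*, arXiv:1610.07534.
- [Ben75] E. A. Bender, *An asymptotic expansion for the coefficients of some formal power series*, J. London Math. Soc. 9 (1975).
- [Boa02] P. Boalch, *G-bundles, isomonodromy, and quantum Weyl groups*, Int. Math. Res. Not. (2002).
- [CGG] N. K. Chidambaram, E. Garcia-Failde, A. Giacchetto, *Relations on $\overline{\mathcal M}_{g,n}$ and the negative $r$-spin Witten conjecture*, arXiv:2205.15621.
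- [CW19] M. Cafasso, C.-Z. Wu, *Borodin–Okounkov formula, string equation and topological solutions of Drinfeld–Sokolov hierarchies*, arXiv:1505.00556.
- [DGZZ21] V. Delecroix, É. Goujard, P. Zograf, A. Zorich, *Masur–Veech volumes, frequencies of simple closed geodesics, and intersection numbers of moduli spaces of curves*, Duke Math. J. 170 (2021).
- [DYZ21] B. Dubrovin, D. Yang, D. Zagier, *On tau-functions for the KdV hierarchy*, Selecta Math. 27 (2021).
- [EGGGL] B. Eynard, E. Garcia-Failde, A. Giacchetto, P. Gregori, D. Lewański, *Resurgent large genus asymptotics of intersection numbers*, arXiv:2309.03143.
- [FFJMR16] H. Fan, A. Francis, T. Jarvis, E. Merrell, Y. Ruan, *Witten's $D_4$ integrable hierarchies conjecture*, Chin. Ann. Math. B 37 (2016).
- [FGM10] E. Frenkel, A. Givental, T. Milanov, *Soliton equations, vertex operators, and simple singularities*, Funct. Anal. Other Math. 3 (2010).
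- [FJR13] H. Fan, T. Jarvis, Y. Ruan, *The Witten equation, mirror symmetry, and quantum singularity theory*, Ann. of Math. 178 (2013).
- [FSZ10] C. Faber, S. Shadrin, D. Zvonkine, *Tautological relations and the $r$-spin Witten conjecture*, Ann. Sci. Éc. Norm. Supér. 43 (2010).
- [GH] M. Guest, N.-K. Ho, *Kostant, Steinberg, and the Stokes matrices of the tt\*-Toda equations*, arXiv:1802.01126.
- [GNYZ] J. Guo, P. Norbury, D. Yang, D. Zagier, *Combinatorics and large genus asymptotics of the Brézin–Gross–Witten numbers*, arXiv:2412.20388.
- [GYZ] J. Guo, D. Yang, D. Zagier, *On uniform large genus asymptotics of Witten's intersection numbers*, arXiv:2603.15233.
- [Kac90] V. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- [Kon92] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992).
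- [Kos59] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959).
- [MSW08] M. Mariño, R. Schiappa, M. Weiss, *Nonperturbative effects and the large-order behavior of matrix models and topological strings*, Commun. Number Theory Phys. 2 (2008).
- [OO94] A. B. Olde Daalhuis, F. W. J. Olver, *Exponentially improved asymptotic solutions of ordinary differential equations II*, Proc. Roy. Soc. London A 445 (1994).
- [W+] Q. Wang, Z. Li, B. Qiu, S. Wang, Y. Zhong, K. Chen, R. Xia, *Uniform large-genus asymptotics of Weil–Petersson volumes*, arXiv:2610.35492.
- [ZM85] V. E. Zakharov, S. V. Manakov, *Construction of higher-dimensional nonlinear integrable systems and of their solutions*, Funct. Anal. Appl. 19 (1985).
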